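\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bE{\mathbf{E}}
\newcommand\bP{\mathbf{P}}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\Ent{\operatorname{Ent}}

\begin{document}

\title{Optimally narrow progressions in sifted sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
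Tao and Ziegler conjectured that a relatively dense subset of the primes up to $N$ contains a $k$-term progression of step at most $\log^{k-1+o(1)}N$, as happens in a random set of the same density. We prove the three-term case of this prediction for every sifted set of sieve dimension less than one. For instance, a relatively dense subset of the sums of two squares up to $N$ contains a three-term progression of step at most $\log^{1+o(1)}N$, and the exponent $1$ is best possible. For every $k$ we also obtain the optimal exponent for the integers with no prime factor up to $\exp(\log^aN)$, when $a<1/(k-2)$. The primes have dimension exactly one, and for them the conjecture remains open. The proof rests on a container theorem in which the number of containers is governed by the density of the set, and depends only weakly on the size of the ambient group.
\end{abstract}

\maketitle

\section{Introduction}

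\subsection{Previous results}

Write $[N]:=\{1,\dots,N\}$. Applied to a subinterval of bounded length, Szemer\'edi's theorem \cite{sz} produces progressions of bounded step.

\begin{theorem}[Szemer\'edi]\label{szt}
For $k\geq3$ and $\delta>0$ there is $C$ such that, if $N\geq C$, every $A\subset[N]$ with $|A|\geq\delta N$ contains a progression $a,a+r,\dots,a+(k-1)r$ with $0<r\leq C$.
\end{theorem}

If $A$ is only dense relative to a sparse set, the step has to grow. For a random set of density $1/V$ the correct order is $V^{k-1}$. This follows from work of Kohayakawa, \L uczak and R\"odl \cite{klr} when $k=3$, and of Conlon and Gowers \cite{cg} and Schacht \cite{schacht} in general.

Green and Tao \cite{gt} found progressions of every length in dense subsets of the primes, and Tao and Ziegler \cite{tz} showed that the step may be bounded by a power of $\log N$. Shao obtained the exponent $(k-1)2^{k-2}$ in \cite{shao1}, and has recently improved it.

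\begin{theorem}[Shao \cite{shao2}]
Let $k\geq3$ and $\delta,\eps>0$. If $N$ is large, every set of at least $\delta N/\log N$ primes in $[N]$ contains a $k$-term progression with $0<r\ll_{k,\delta,\eps}(\log N)^{k2^{k-3}+\eps}$.
\end{theorem}

Tao and Ziegler \cite{tz} conjectured that the exponent $k-1$ of the random model is the true one. Already for $k=3$ there is a gap, between the cube and the square of the reciprocal density. The arguments in \cite{tz,shao1,shao2} use the Cauchy--Schwarz inequality together with correlations of boundedly many sieve weights, and their exponents are dictated by the resulting diagonal terms.

The same question can be asked for any sifted set. Let $\cQ$ be a set of primes not exceeding $N$, and let $S$ be the set of positive integers with no prime factor in $\cQ$. Put
$$V(y,z):=\prod_{p\in\cQ,\ y<p\leq z}\Big(1-\frac1p\Big)^{-1},\qquad V:=V(1,N).$$
In the standard examples $|S\cap[N]|\asymp N/V$. The deletion argument of \cite{tz} then shows that $V^{k-1}$ is the least step one can hope for.

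\begin{proposition}\label{lower}
Let $k\geq3$. One can delete $O_k(cN/V)$ elements from $S\cap[N]$ so that no $k$-term progression with $0<r\leq cV^{k-1}$ remains.
\end{proposition}

\begin{proof}
By the upper bound sieve \cite[Theorem 2.2]{hr}, there are $O_k(NV^{-k}(r/\phi(r))^{k-1})$ progressions of step $r$ in $S\cap[N]$. The function $(r/\phi(r))^{k-1}$ has bounded mean. Sum over $r\leq cV^{k-1}$, and delete one element from each progression.
\end{proof}

\subsection{Main new result}

We say that $\cQ$ has \emph{dimension at most $\kappa$}, with constant $C_0$, if
\begin{equation}\label{dim}
V(N^{1/t},N)\leq C_0t^\kappa\qquad\text{for all }t\geq1.
\end{equation}
By Mertens' theorem this always holds with $\kappa=1$, which is the dimension of the sieve producing the primes. For three-term progressions we match the exponent of Proposition \ref{lower} in every smaller dimension.

\begin{theorem}[Optimally narrow progressions]\label{main}
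Let $k\geq3$, $0\leq\kappa<1/(k-2)$ and $C_0,\delta,\eps>0$. There is $C$ such that the following holds for $N\geq C$. Let $\cQ$ be a set of primes in $[N]$ obeying \eqref{dim}. If $k\geq4$, suppose also that no prime in $\cQ$ exceeds $\exp(\log^{1-\eps}N)$. Then every $A\subset S\cap[N]$ with $|A|\geq\delta N/V$ contains a progression $a,a+r,\dots,a+(k-1)r$ with
$$0<r\leq CV^{k-1+\eps}.$$
\end{theorem}

We know of no earlier result reaching the exponent $k-1$ in a sifted set, for any $k\geq3$. Here are two special cases.

\begin{corollary}[Sums of two squares]\label{squares}
Let $\delta,\eps>0$, and let $N$ be large. Every set containing a proportion at least $\delta$ of the sums of two squares in $[N]$ contains a three-term progression with $0<r\leq\log^{1+\eps}N$.
\end{corollary}

\begin{proof}
Take for $\cQ$ the primes $p\equiv3\pmod4$ in $[N]$. Then $V\asymp\sqrt{\log N}$, and \eqref{dim} holds with $\kappa=1/2$. By Landau's theorem there are $\asymp N/V$ sums of two squares in $[N]$. Each has the form $d^2n$ with $n\in S$, and only $O(N/(DV)+N^{3/4})$ of them have $d>D$. So if $A$ is the given set, there is $d\ll_\delta1$ for which $\{n\in S\cap[N]:d^2n\in A\}$ has $\gg_\delta N/V$ elements. Apply Theorem \ref{main} to this set.
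\end{proof}

\begin{corollary}[Rough numbers]\label{rough}
Let $k\geq3$, $0<a<1/(k-2)$ and $\delta,\eps>0$. Let $N$ be large and $2\leq z\leq\exp(\log^aN)$. Every set containing a proportion at least $\delta$ of the integers in $[N]$ with no prime factor $p\leq z$ contains a $k$-term progression with $0<r\ll_{k,a,\delta,\eps}\log^{k-1+\eps}z$.
\end{corollary}

\begin{proof}
Here $V\asymp\log z$ and $|S\cap[N]|\asymp N/V$. Mertens' theorem gives
$$V(N^{1/t},N)\ll1+\min(t,\log N)\frac{\log z}{\log N}\ll t^a.$$
Apply Theorem \ref{main}, after shrinking $\eps$ so that $\eps\leq1-a$.
\end{proof}

By Proposition \ref{lower}, the exponents in both corollaries are optimal.

\begin{remark}
For $k=3$, Corollary \ref{rough} gives the conjectured exponent for the integers with no prime factor up to $\exp(\log^{1-\eps}N)$. The primes lie at the excluded endpoint $\kappa=1$, where the iteration described below makes no progress. We obtain no new bound for the primes themselves.
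\end{remark}

To describe the proof, consider a random window of length $H$ slightly larger than $V^{k-1}$. The method of hypergraph containers \cite{bms,st} would call for a union bound over about $\exp(H^{1-1/(k-1)})$ sets. A sieve can handle $\ell$ points at once, but only at the cost of a factor of about $\ell^\kappa$ in the density. It therefore supports a union bound over $e^\ell$ containers only if these have density below $\ell^{-\kappa}$.

We show that sets of density $1/K$ require just $\exp(K^{k-2}H^{o(1)})$ containers (Theorem \ref{container}). This reduces the problem at density $1/K$ to the same problem at density about $1/K^{\kappa(k-2)}$, in the same window. As $\kappa(k-2)<1$, boundedly many such reductions make $K$ a tiny power of $H$, and then the known transference principles can be used. The containers are few because iterated dual functions are locally decodable: each can be recovered everywhere from a small amount of data.

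Several ingredients have precedents. The closest counting result that we know is the covering theorem for sumsets of Alon and Pham \cite{ap}. It corresponds to $k=3$, and its exponent is $\min(K^2,H^{1/2})$ up to logarithms. Our models are built by the boosting and entropy minimization arguments used for dense model theorems \cite{ttv,vz}. Replacing functions by dual functions is familiar from \cite{pp}, and encoding by sampling from \cite{kt}. Lemma \ref{kakeya} is a digit construction of the type used for the arithmetic Kakeya problem \cite{gr}; Dahia \cite{dahia} recently applied such sets to Szemer\'edi's theorem with random differences. The smoothing step in Section \ref{decode-sec} resembles the analysis of linear hashing in \cite{admpt}.

\section{Preliminary reductions}\label{prelim}

Suppose that Theorem \ref{main} fails for some $k,\kappa,C_0,\delta,\eps$. We may take $\delta,\eps<1$. There is then a sequence of counterexamples $(N,\cQ,A)$ along which $C$, and hence $N$, tends to infinity. A quantity is \emph{fixed} if it does not vary along this sequence. Implied constants are fixed, $o(1)$ tends to zero along the sequence, and we always work sufficiently far along it.

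By Theorem \ref{szt}, $V$ is not bounded on any subsequence. Thus $V\to\infty$, and $A$ has no $k$-term progression with $0<r\leq V^{k-1+\eps}$. Mertens' theorem gives
\begin{equation}\label{mertens}
V\ll\log N,\qquad V(y,z)\ll\frac{\log z}{\log y}\quad(2\leq y\leq z).
\end{equation}

We first apply the $W$-trick. Set
$$w:=\log\log V,\qquad W:=\prod_{p\in\cQ,\ p\leq w}p,\qquad W_0:=\prod_{p\in\cQ,\ w<p\leq V^{1/2}}p,$$
so that $W=V^{o(1)}$ and $W_0=N^{o(1)}$. By pigeonholing, some class $b+W\Z$ with $b\in[W]$ contains at least $\delta N/(V\phi(W))=\delta N/(WV(w,N))$ elements of $A$.

Choose a prime $H\asymp V^{k-1+\eps/2}$, and identify $G:=\Z/H\Z$ with $[H]$. We write $\E$ for averages over $G$, and put $\langle f,g\rangle:=\E fg$ and
$$\Lambda(f_0,\dots,f_{k-1}):=\E_{x,r\in G}\prod_{j=0}^{k-1}f_j(x+jr),\qquad\Lambda(f):=\Lambda(f,\dots,f).$$

Let $n$ be uniformly distributed in $[N']$, where $N':=\lfloor N/W\rfloor$. The symbols $\bP$ and $\bE$ refer to this random variable. For $x\in[H]$ define
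$$n_x:=W(n+x)+b,\qquad f_n(x):=V(w,N)\,1_A(n_x)\,1_{x<H/2}.$$
Then $0\leq f_n\leq V$. A nonconstant progression in the support of $f_n$ cannot wrap around, so it would give a progression in $A$ of step at most $WH\leq V^{k-1+\eps}$. Consequently
\begin{equation}\label{few}
\Lambda(f)\leq V^{k-1}/H=o(1)\qquad\text{whenever }0\leq f\leq f_n\text{ and }\E f\leq1.
\end{equation}

The choice of $b$ gives $\bE\,\E f_n\geq\delta/2-o(1)$. For $x\neq x'$, the upper bound sieve gives $\bE f_n(x)f_n(x')\ll|x-x'|/\phi(|x-x'|)$. Hence $\bE(\E f_n)^2\ll1+V^2/H\ll1$, and by the Paley--Zygmund inequality
\begin{equation}\label{mass}
\bP(\E f_n\geq\delta/4)\gg1.
\end{equation}

We will record information about $f_n$ in the following way. A \emph{class} is a closed convex set $\cK$ of functions $G\to[0,\infty)$ such that $0\leq g\leq f$ and $f\in\cK$ imply $g\in\cK$. A class is \emph{$(K,\alpha,c)$-Szemer\'edi} if
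$$f\in\cK,\quad f\leq K,\quad\E f\geq\alpha\qquad\Longrightarrow\qquad\Lambda(f)\geq c.$$
For fixed $\alpha>0$, call the pair $(K,\alpha)$ \emph{attainable} if there are a fixed $c>0$ and a $(K,\alpha,c)$-Szemer\'edi class $\cK$, depending on $n$ only through $n\bmod W_0$, such that $\bP(f_n\in\cK)=1-o(1)$.

If $(V,\delta/4)$ is attainable, then by \eqref{mass} some $f_n$ of mean at least $\delta/4$ lies in the corresponding class. Scaling it down to have mean $\delta/4$ contradicts \eqref{few}. So it suffices to prove that $(V,\delta/4)$ is attainable. This will follow from three results. The first makes no reference to the sieve.

\begin{theorem}[Containers]\label{container}
Let $0<\alpha\leq1/4$ and $c,\eps'>0$ be fixed. There is a fixed $c'>0$ with the following property. Let $1\leq K'\leq K\leq H^{1/(k-1)}$, and let $\cK$ be a $(K',\alpha,c)$-Szemer\'edi class. Then there is a family $\cC$ of at most $\exp(K^{k-2}H^{\eps'})$ subsets of $G$, each of size at most $H/K'$, such that the class
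\begin{equation}\label{newclass}
\{f\in\cK:\langle f,1_\Gamma\rangle\leq\alpha\text{ for all }\Gamma\in\cC\}
\end{equation}
is $(K,4\alpha,c')$-Szemer\'edi.
\end{theorem}

Here the prime $H$ need only be large in terms of $k,\alpha,c,\eps'$.

\begin{proposition}[Large deviations]\label{tail}
Let $0<\alpha\leq1$ be fixed, let $1\leq\ell\leq\alpha H/(2V)$ be an integer, and put $t:=100\ell\log V$. For every $\Gamma\subset G$ and every value of $n\bmod W_0$,
$$\bP\big(\langle f_n,1_\Gamma\rangle>\alpha\ \big|\ n\bmod W_0\big)\leq3\left(\frac{2|\Gamma|}{\alpha H}\,V(w,H)\,V(N^{1/t},N)\right)^{\ell}.$$
\end{proposition}

\begin{proposition}[Initial class]\label{base}
There is a fixed $\beta>0$ such that $(V^\beta,\alpha)$ is attainable for every fixed $0<\alpha\leq1$.
\end{proposition}

The first two of these combine as follows.

\begin{corollary}\label{lift}
Let $0<\alpha\leq1/4$ and $0<\eps'\leq\eps/(4k)$ be fixed. Let $1\leq K'\leq K\leq V$, and put $\ell:=\lceil K^{k-2}H^{\eps'}\rceil$ and $t:=100\ell\log V$. If $(K',\alpha)$ is attainable and
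\begin{equation}\label{liftcond}
K'\geq\frac{20}{\alpha}\,V(w,H)\,V(N^{1/t},N),
\end{equation}
then $(K,4\alpha)$ is attainable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{container} separately for each value of $n\bmod W_0$. We have $\ell\ll V^{k-2+\eps/4}=o(H/V)$. By Proposition \ref{tail}, the probability that $f_n$ violates one of the new inequalities in \eqref{newclass} is at most $3e^\ell10^{-\ell}=o(1)$.
\end{proof}

We can now deduce Theorem \ref{main}. Fix $\theta$ with $\kappa(k-2)<\theta<1$, and then a positive integer $J$ with $\theta^J\leq\beta$. Put $K_j:=V^{\theta^j}$ and $\alpha_j:=4^{-j-1}\delta$. By Proposition \ref{base}, the pair $(K_J,\alpha_J)$ is attainable.

Suppose that $0\leq j<J$ and that $(K_{j+1},\alpha_{j+1})$ is attainable. Take $K=K_j$ and $\alpha=\alpha_{j+1}$ in Corollary \ref{lift}. By \eqref{dim} and \eqref{mertens}, the right-hand side of \eqref{liftcond} is
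$$\ll(\log V)\big(K_j^{k-2}H^{\eps'}\log V\big)^\kappa.$$
This is $o(K_j^\theta)=o(K_{j+1})$ if $\eps'$ is small enough, so $(K_j,\alpha_j)$ is attainable. After $J$ steps we reach $(K_0,\alpha_0)=(V,\delta/4)$, as required.

We prove Propositions \ref{tail} and \ref{base} in the next two sections, and Theorem \ref{container} in the last three.

\section{Large deviations}

Proposition \ref{tail} is an application of Brun's pure sieve. In this section all probabilities are conditional on $n\bmod W_0$, so $n$ is uniform on a progression of step $W_0$ with at least $N^{1/2}$ terms. Put $z:=N^{1/t}$ and $\rho:=1/V(H,z)\geq1/V$. We claim that for distinct $x_1,\dots,x_\ell\in[H]$,
\begin{equation}\label{tuple}
\bP(n_{x_1},\dots,n_{x_\ell}\in S)\leq3\rho^\ell.
\end{equation}

This is trivial if $z\leq H$, so suppose that $z>H$, and let $\cP:=\cQ\cap(H,z]$. For $p\in\cP$, the product $\Pi:=n_{x_1}\cdots n_{x_\ell}$ is divisible by $p$ for exactly $\ell$ residue classes of $n$. Let $j:=2\lceil4\ell\log V\rceil$, so that $z^j\leq N^{1/10}$. If $d$ is a product of $i\leq j$ distinct primes from $\cP$, then
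$$\bP(d\mid\Pi)=\ell^i/d+O(dN^{-1/2}).$$
Write $e_i$ for the elementary symmetric functions of the numbers $\ell/p$, $p\in\cP$. Since $j$ is even, the Bonferroni inequalities bound the probability in \eqref{tuple} by
$$\sum_{i=0}^j(-1)^ie_i+O(z^{2j}N^{-1/2})\leq\prod_{p\in\cP}\Big(1-\frac\ell p\Big)+e_{j+1}+O(N^{-3/10}).$$
The product is at most $\rho^\ell$. As $\sum_{p\in\cP}1/p\leq\log V$, we have
$$e_{j+1}\leq\Big(\frac{e\ell\log V}{j+1}\Big)^{j+1}\leq e^{-j}\leq V^{-\ell}\leq\rho^\ell.$$
Finally $\rho^\ell\geq z^{-j}\geq N^{-1/10}$, which absorbs the error term. This proves \eqref{tuple}.

Let $Z$ be the number of $x\in\Gamma$ with $n_x\in S$. If $\langle f_n,1_\Gamma\rangle>\alpha$, then $Z>Z_0:=\alpha H/V(w,N)\geq2\ell$, and so $Z(Z-1)\cdots(Z-\ell+1)\geq(Z_0/2)^\ell$. By \eqref{tuple} and Markov's inequality, this has probability at most $3(2|\Gamma|\rho/Z_0)^\ell$. Since $\rho V(w,N)\leq V(w,H)V(z,N)$, Proposition \ref{tail} follows.

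\section{The enveloping sieves}

We now prove Proposition \ref{base}. For a finite set $\cP$ of primes and distinct $x_1,\dots,x_s\in[H]$, let
$$\mathfrak S_{\cP}(x_1,\dots,x_s):=\prod_{p\in\cP}\Big(1-\frac{\omega_p}p\Big)\Big(1-\frac1p\Big)^{-s},$$
where $\omega_p$ is the number of classes modulo $p$ occupied by the $x_i$.

\begin{lemma}\label{singular}
Let $s$ be fixed, and suppose that all primes in $\cP$ exceed some $y\geq w$. Then $1\ll\mathfrak S_{\cP}\ll\log^{O(1)}H$. If $x_1,\dots,x_s$ are pairwise independent and uniform in $[H]$, then the mean of $|\mathfrak S_{\cP}-1|\,1_{x_1,\dots,x_s\text{ distinct}}$ is $O(1/y)$.
\end{lemma}

\begin{proof}
The factor at $p$ is at least $1-O(p^{-2})$ and at most $1+O(1/p)$. It is $1+O(p^{-2})$ unless $p$ divides some $x_i-x_j$. This gives the lower bound, and also, for some fixed $C'$,
$$|\mathfrak S_{\cP}-1|\ll\frac1y+\sum_{i<j}\Big(\prod_{p\mid x_i-x_j,\ p>y}\Big(1+\frac{C'}p\Big)-1\Big).$$
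The upper bound follows from Mertens' theorem. For the mean, expand the products. The probability that $x_i-x_j$ is a nonzero multiple of $d$ is at most $2/d$. So each summand contributes at most $2\big(\prod_{p>y}(1+C'/p^2)-1\big)\ll1/y$.
\end{proof}

\subsection{Three-term progressions}

Let $k=3$, and write $\hat f(\xi):=\E_xf(x)e^{-2\pi i\xi x/H}$. We use two standard results.

The first is Green's transference principle \cite{green}, in the form given in \cite[Proposition 5.1]{gtr}. For fixed $\alpha,M>0$ there is a fixed $c>0$ such that $\Lambda(f)\geq c$ whenever
\begin{equation}\label{green}
0\leq f\leq\nu,\qquad\E f\geq\alpha,\qquad\max_\xi|\widehat{\nu-1}(\xi)|=o(1),\qquad\sum_\xi|\hat f(\xi)|^{5/2}\leq M.
\end{equation}

The second is the fundamental lemma of sieve theory \cite[Lemma 6.3]{ik}. For $D>1$ there are weights $\lambda_d^\pm$ supported on $d\leq D$, with $\lambda_1^\pm=1$, $|\lambda_d^\pm|\leq1$ and $\sum_{d\mid m}\lambda^-_d\leq1_{m=1}\leq\sum_{d\mid m}\lambda_d^+$, such that
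$$\sum_{d\mid P}\lambda_d^\pm\rho(d)=\big(1+O(e^{-\log D/\log z})\big)\prod_{p\mid P}(1-\rho(p)).$$
This holds whenever $z\leq D$, $P$ is a product of distinct primes in $(8,z]$, and $\rho$ is multiplicative with $0\leq\rho(p)\leq4/p$.

Put $\gamma:=\eps/10$, $u:=\gamma\log V$ and $z:=N^{1/u}$. By \eqref{mertens}, $z$ exceeds every fixed power of $V$. Let $P$ be the product of the primes in $\cQ\cap(z,N^{1/40}]$. Using the weights of level $D=N^{1/20}$, define
$$\sigma(m):=\sum_{d\mid(m,P)}\lambda_d^+,\qquad\bar\sigma:=\sum_{d\mid P}\frac{\lambda_d^+}d.$$
Then $\sigma(m)\geq1_{(m,P)=1}$, and so $\bar\sigma\asymp1/V(z,N)$. An integer $m\leq2N$ has at most $u+1$ prime factors exceeding $z$, and therefore $\sigma(m)\leq2^{u+1}\ll V^\gamma$.

For $w\leq y\leq V^{\gamma/4}$, let $\cP_y:=\cQ\cap(y,z]$ and
$$\nu_y(x):=\frac{V(y,z)}{\bar\sigma}\,\sigma(n_x)\prod_{p\in\cP_y}1_{p\nmid n_x}.$$
For some fixed $C_1$ we have
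\begin{equation}\label{major}
f_n\leq C_1V(w,y)\nu_y,\qquad\nu_y\ll V^{1+\gamma}.
\end{equation}

\begin{lemma}\label{u2}
Uniformly for $w\leq y\leq V^{\gamma/4}$, we have $\bE\sum_\xi|\widehat{\nu_y-1}(\xi)|^4\ll1/y$.
\end{lemma}

\begin{proof}
We first show that for $s\leq4$ and distinct $x_1,\dots,x_s\in[H]$,
\begin{equation}\label{corr}
\bE\prod_{i=1}^s\nu_y(x_i)=\big(1+O(V^{-\gamma/4})\big)\mathfrak S_{\cP_y}(x_1,\dots,x_s).
\end{equation}
Let $a_n:=\prod_i\sigma(n_{x_i})\geq0$. No prime factor of $P$ divides two of the $n_{x_i}$, because $z>H$. Expand $a_n$ into its at most $N^{1/5}$ terms. For squarefree $d$ composed of primes in $\cP_y$, the Chinese remainder theorem gives
$$\bE\,a_n1_{d\mid n_{x_1}\cdots n_{x_s}}=\Sigma\prod_{p\mid d}\frac{\omega_p}p+O(dN^{-3/4}),$$
where $\Sigma$ is the sum of $\prod_i\lambda^+_{d_i}/d_i$ over pairwise coprime divisors $d_1,\dots,d_s$ of $P$. Dropping the coprimality condition changes $\Sigma$ by $O(V^4\sum_{p>z}p^{-2})$, so $\Sigma=(1+O(1/V))\bar\sigma^s$. Now sift the sequence $a_n$ by $\cP_y$, using the fundamental lemma with $D=N^{1/4}$. The relative error is $O(e^{-u/4})=O(V^{-\gamma/4})$, and the remainders total $O(N^{-1/4})$. This proves \eqref{corr}.

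The sum $\sum_\xi|\widehat{\nu_y-1}(\xi)|^4$ is the average, over $x,h,h'\in G$, of the product of $\nu_y-1$ at the points $x,x+h,x+h',x+h+h'$. When these points are distinct, expand the product and apply \eqref{corr} and Lemma \ref{singular}. The main terms cancel, leaving $O(1/y)$.

A proportion $O(1/H)$ of the quadruples contain just two or three distinct points, and a proportion $H^{-2}$ contain just one. Bounding the repeated factors by \eqref{major}, we see that these contribute
$$\ll\big(V^{2+2\gamma}H^{-1}+V^{3+3\gamma}H^{-2}\big)\log^{O(1)}H\ll V^{-\gamma}.\qedhere$$
\end{proof}

Let $\mathcal Y$ be the set of numbers $w,2w,4w,\dots$ not exceeding $V^{\gamma/4}$. Let $\cK$ consist of those $f\geq0$ such that, for each $y\in\mathcal Y$, there is $\nu\geq0$ with
\begin{equation}\label{class3}
f\leq C_1V(w,y)\nu,\qquad\max_\xi|\widehat{\nu-1}(\xi)|\leq y^{-1/8}.
\end{equation}
This is a class. By \eqref{major}, Lemma \ref{u2} and Markov's inequality,
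$$\bP(f_n\notin\cK)\ll\sum_{y\in\mathcal Y}y^{-1/2}=o(1).$$

Set $\beta:=\gamma/400$, and let $f\in\cK$ satisfy $f\leq V^\beta$ and $\E f\geq\alpha$. Taking $y=w$ in \eqref{class3} shows that $\E f\ll1$, and that $f/C_1$ satisfies the first three conditions of \eqref{green}, with $\alpha/C_1$ in place of $\alpha$. For the fourth we let $y$ vary, a device also used by Ramar\'e \cite{ramare}.

Let $V^{-\gamma/200}\leq\lambda\leq1$ and $\Xi:=\{\xi:|\hat f(\xi)|\geq\lambda\}$. Let $y$ be the least element of $\mathcal Y$ with $y\geq\lambda^{-32}$. Either $y=w$ or $y\leq2\lambda^{-32}$, and in both cases $y\to\infty$. Hence
$$V(w,y)\ll\log(2/\lambda),\qquad V(w,y)y^{-1/8}=o(y^{-1/16})=o(\lambda^2).$$
There is a trigonometric polynomial $F$, with unimodular coefficients indexed by $\Xi$, such that $\E f\overline F\geq\lambda|\Xi|$. By the Cauchy--Schwarz inequality and \eqref{class3},
$$\lambda^2|\Xi|^2\ll\E f|F|^2\ll V(w,y)\big(|\Xi|+y^{-1/8}|\Xi|^2\big).$$
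It follows that $|\Xi|\ll\lambda^{-2}\log(2/\lambda)$. Summing dyadically, the coefficients of size at least $V^{-\gamma/200}$ contribute $O(1)$ to $\sum_\xi|\hat f(\xi)|^{5/2}$. By Parseval's identity, the others contribute at most $V^{-\gamma/400}\E f^2\ll1$. Thus $\Lambda(f)\gg1$, and Proposition \ref{base} holds for $k=3$.

\subsection{Longer progressions}

Let $k\geq4$, so that $\cQ$ has no prime exceeding $\exp(\log^{1-\eps}N)$. We use the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{cfz}. It concerns the pairwise linearly independent forms
$$\sum_{i\in[k]\setminus\{j\}}(j-i)u_i^{(\omega_i)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{j\}}\big)$$
in $2k$ variables. Suppose that $\nu:G\to[0,\infty)$ satisfies $\E_{u\in G^{2k}}\prod_{\psi\in\Psi}\nu(\psi(u))=1+o(1)$ for every subset $\Psi$ of these forms. Then for fixed $\alpha>0$, every $0\leq f\leq\nu$ with $\E f\geq\alpha$ has $\Lambda(f)\gg_{k,\alpha}1$.

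We apply this with $\nu(x):=V(w,V^{1/2})1_{(n_x,W_0)=1}$, which depends only on $n\bmod W_0$. Let $\cP$ be the set of primes dividing $W_0$. For distinct $x_i$, the Chinese remainder theorem gives $\bE\prod_i\nu(x_i)=(1+o(1))\mathfrak S_{\cP}$.

Let $Z:=\E_u\prod_{\psi\in\Psi}\nu(\psi(u))$. Two of the forms agree for only a proportion $O(1/H)$ of the $u$, and $\nu\ll\log V$. So Lemma \ref{singular} gives $\bE Z=1+o(1)$. The square $Z^2$ is an average of the same kind in twice as many variables, so also $\bE Z^2=1+o(1)$. By Chebyshev's inequality, $\nu$ satisfies the required conditions with probability $1-o(1)$.

When it does, let $\cK$ consist of the nonnegative functions supported on the support of $\nu$. Otherwise let $\cK:=\{0\}$. Put $K':=C_2V(w,V^{1/2})$, where $C_2\geq1$ is fixed. If $f\in\cK$ and $f\leq K'$, then $f/C_2\leq\nu$. Hence $(K',\alpha/4)$ is attainable.

Now apply Corollary \ref{lift} with $K=V^\beta$ and $\beta=\eps'=\eps/(4k)$. Then $\ell\leq V^{\eps/2}$, so $t=o(\log^\eps N)$ and $V(N^{1/t},N)=1$. Also $V(w,H)\ll V(w,V^{1/2})$ by \eqref{mertens}. Thus \eqref{liftcond} holds, with $\alpha/4$ in place of $\alpha$, if $C_2$ is large enough. Therefore $(V^\beta,\alpha)$ is attainable, which completes the proof of Proposition \ref{base}.

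\section{The container theorem}

For the rest of the paper $1\leq K\leq H^{1/(k-1)}$. All estimates are uniform in $K$ and in the functions involved. We deduce Theorem \ref{container} from the following result. It says that a small family of tests suffices to compare a given function with any function having few progressions.

\begin{theorem}[Few tests suffice]\label{witness}
Let $\eps',\zeta>0$ be fixed. There is a fixed $0<\eta\leq\zeta$ with the following property. For every $g:G\to[0,K]$ with $\E g\leq1$, there is a set $\cN(g)$ of at most $\exp(K^{k-2}H^{\eps'})$ functions $G\to[0,1]$ such that, if some $f:G\to[0,K]$ satisfies
$$\E f\leq1,\qquad\Lambda(f)\leq\eta,\qquad\langle g,T\rangle\leq\langle f,T\rangle+\eta\quad\text{for all }T\in\cN(g),$$
then there is $0\leq g'\leq g$ with $\E(g-g')\leq\zeta$ and $\Lambda(g')\leq\zeta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{container}, assuming Theorem \ref{witness}]
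Apply Theorem \ref{witness} with $\eps'/2$ in place of $\eps'$ and with $\zeta:=\min(\alpha,c/2)$, and set $c':=\eta$. The set $\cL_0:=\{g\in\cK:\E g=4\alpha\}$ is compact and convex. If it is empty there is nothing to prove. On $\cL_0$, the strictly convex functional $\Ent(g):=\E g\log g$ takes values in $[-1,\log H]$.

For nonempty compact convex $\cL\subset\cL_0$, let $g_\cL$ be the minimizer of $\Ent$ on $\cL$, and put
$$\Gamma_\cL:=\{x:g_\cL(x)>K'\},\qquad g_\cL^\flat:=g_\cL1_{G\setminus\Gamma_\cL}.$$
Note that $|\Gamma_\cL|\leq H/K'$. Form a tree with root $\cL_0$, in which the children of $\cL$ are the nonempty sets of the form
$$\{h\in\cL:\langle h,T\rangle\leq\langle g_\cL,T\rangle-\eta\},\qquad T\in\cN(g_\cL^\flat)\cup\{1_{\Gamma_\cL}\}.$$

If $\cL'$ is a child of $\cL$, then $\E|g_\cL-g_{\cL'}|\geq\eta$. The midpoint $h$ of $g_\cL$ and $g_{\cL'}$ lies in $\cL$, so $\Ent(h)\geq\Ent(g_\cL)$. By Pinsker's inequality,
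$$\Ent(g_{\cL'})-\Ent(g_\cL)\geq\Ent(g_{\cL'})+\Ent(g_\cL)-2\Ent(h)=\E g_{\cL'}\log\frac{g_{\cL'}}h+\E g_\cL\log\frac{g_\cL}h\geq\frac{\eta^2}4.$$
So the tree has depth $O(\log H)$, and hence at most $\exp(K^{k-2}H^{\eps'})$ vertices. Let $\cC$ consist of the sets $\Gamma_\cL$ attached to its vertices.

Suppose that $f$ lies in \eqref{newclass}, with $f\leq K$, $\E f\geq4\alpha$ and $\Lambda(f)<\eta$. After scaling $f$ down we may assume that $f\in\cL_0$. Let $\cL$ be a deepest vertex containing $f$. No child of $\cL$ contains $f$, so
$$\langle g_\cL,T\rangle\leq\langle f,T\rangle+\eta\qquad\text{for all }T\in\cN(g_\cL^\flat)\cup\{1_{\Gamma_\cL}\}.$$
Taking $T=1_{\Gamma_\cL}$ gives $\E g^\flat_\cL\geq4\alpha-\alpha-\eta\geq2\alpha$. Since $g_\cL^\flat\leq g_\cL$, the other inequalities allow us to apply Theorem \ref{witness} to $g_\cL^\flat$. We obtain $0\leq g'\leq g_\cL^\flat$ with $\E g'\geq\alpha$ and $\Lambda(g')<c$. But $g'\in\cK$ and $g'\leq K'$, contrary to the hypothesis on $\cK$.
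\end{proof}

\section{Iterated dual functions}

Let $g$ be as in Theorem \ref{witness}. For $0\leq i<k$ and $\vec f=(f_j)_{j\neq i}$, define the \emph{dual function}
$$\cD_i\vec f(x):=\E_r\prod_{j\neq i}f_j(x+(j-i)r),$$
so that $\Lambda(f_0,\dots,f_{k-1})=\langle f_i,\cD_i\vec f\rangle$. Let $B:=\lceil\log^2H\rceil$ and $\chi(v):=\min(1,\max(0,v-1))$.

We define families $\cF_s$ and $\cT_s$ recursively. Let $\cF_0$ consist of all $f:G\to[0,K]$ with $\E f\leq2$. Given $\cF_s$, let $\cT_s$ consist of the \emph{tests}
\begin{equation}\label{test}
\chi(q\,\cD_i\vec f),\qquad q\in[B],\quad0\leq i<k,\quad f_j\in\cF_s.
\end{equation}
Call $h\in\cF_0$ \emph{$s$-basic} if $h=g$, or if
\begin{equation}\label{basic}
h=\min\Big(K,\exp\frac{\pm T_1\pm\dots\pm T_l}q\Big),\qquad0\leq l\leq B,\quad q\in[B],\quad T_j\in\cT_s.
\end{equation}
Let $\cF_{s+1}$ consist of the functions
\begin{equation}\label{model}
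h\,H^{-T'_1-\dots-T'_l},\qquad h\text{ $s$-basic},\quad0\leq l\leq k,\quad T'_j\in\cT_s.
\end{equation}
Clearly $\cF_1\subset\cF_0$, and by induction $\cF_{s+1}\subset\cF_s$ and $\cT_{s+1}\subset\cT_s$. The constant function $1$ belongs to every $\cF_s$, and hence to every $\cT_s$.

Theorem \ref{witness} will be a consequence of the following bound.

\begin{theorem}[Entropy of iterated dual functions]\label{entropy}
For fixed $\eps'>0$ there is a fixed $m$, independent of $g$, with the following property. There is a set $\cN(g)$ of at most $\exp(K^{k-2}H^{\eps'})$ functions $G\to[0,1]$ such that every $T\in\cT_m$ is uniformly within $o(1)$ of a member of $\cN(g)$.
\end{theorem}

To use it, we need to model a function with few progressions by a member of $\cF_m$. This takes two lemmas.

\begin{lemma}[Approximation]\label{boost}
Let $0<\eta<1$ be fixed, and let $f\in\cF_0$. There is $h$ of the form \eqref{basic} such that $|\langle h-f,T\rangle|\leq\eta$ for all $T\in\cT_s$.
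\end{lemma}

\begin{proof}
Let $\Theta(v):=\int_{-\infty}^v\min(K,e^y)\,dy$, and for real $\psi$ on $G$ put $\Phi(\psi):=\E(\Theta(\psi)-f\psi)$. We have $\Theta(v)\geq K\max(0,v-\log K)\geq a(v-\log K)$ for $0\leq a\leq K$. So $\Phi\geq-2\log K$, while $\Phi(0)=1$.

For $|y|\leq1$ we have $|\Theta'(v+y)-\Theta'(v)|\leq2|y|\Theta'(v)$, and hence
$$\Theta(v+y)\leq\Theta(v)+(y+y^2)\Theta'(v).$$
Put $q:=\lceil8/\eta\rceil$ and start with $\psi=0$. Suppose that $h:=\Theta'(\psi)$ has $\Delta:=|\langle h-f,T\rangle|>\eta$ for some $T\in\cT_s$. Replace $\psi$ by $\psi\pm T/q$, with the sign opposite to that of $\langle h-f,T\rangle$. Since $\E hT^2\leq\langle h,T\rangle\leq2+\Delta$, this decreases $\Phi$ by at least
$$\frac\Delta q-\frac{2+\Delta}{q^2}\geq\frac\eta{2q}.$$
The process therefore stops after $O(\log H)\leq B$ steps.
\end{proof}

\begin{lemma}[Deletion]\label{delete}
For fixed $\zeta>0$, the following holds for all sufficiently small fixed $\eta>0$. Let $f\in\cF_s$ satisfy $\Lambda(f)\leq\eta$, and let $h$ be $s$-basic with $\langle h,T\rangle\leq\langle f,T\rangle+\eta$ for all $T\in\cT_s$. Then there is $h'\in\cF_{s+1}$ with $h'\leq h$, $\E(h-h')\leq\zeta$ and $\Lambda(h')\leq\zeta$.
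\end{lemma}

\begin{proof}
Put $\eta_0:=\eta$ and $\eta_{i+1}:=5\eta_i^{1/2}$. If $\eta$ is small, then $\eta_0\leq\dots\leq\eta_k\leq\min(1,\zeta/k)$. We choose $T_0,\dots,T_{k-1}\in\cT_s$ in turn, so that the functions $h_i:=hH^{-T_i}$ satisfy
\begin{equation}\label{tele}
\E(h-h_i)\leq\eta_{i+1},\qquad\Lambda(h_0,\dots,h_i,f,\dots,f)\leq\eta_{i+1}.
\end{equation}

Suppose that $h_0,\dots,h_{i-1}$ have been chosen. They lie in $\cF_{s+1}\subset\cF_s$. Let $D:=\cD_i(h_0,\dots,h_{i-1},f,\dots,f)$, so that $\langle f,D\rangle\leq\eta_i$ and $0\leq D\leq2K^{k-2}$. Set $q:=\lceil\eta_i^{-1/2}\rceil$ and $T_i:=\chi(qD)$.

The test $\chi(2qD)\in\cT_s$ equals $1$ wherever $h_i\neq h$, and is at most $2qD$. Hence
$$\E(h-h_i)\leq\langle h,\chi(2qD)\rangle\leq2q\langle f,D\rangle+\eta\leq\eta_{i+1}.$$
At each point, either $D\leq2/q$ or $h_i=h/H$. Hence
$$\langle h_i,D\rangle\leq4/q+4K^{k-2}/H\leq\eta_{i+1}.$$
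This proves \eqref{tele}. Now take $h':=hH^{-T_0-\dots-T_{k-1}}$. Then $h'\leq h_i$ for every $i$, and $h-h'\leq\sum_i(h-h_i)$, so $h'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witness}, assuming Theorem \ref{entropy}]
Take $m$ and $\cN(g)$ from Theorem \ref{entropy}. Choose fixed positive numbers $\eta_m,\eta_{m-1},\dots,\eta_0=\eta$ in this order, each sufficiently small in terms of $\zeta$ and those already chosen. Let $f$ be as in Theorem \ref{witness}. We construct $f^{(s)}\in\cF_s$, for $0\leq s\leq m$, with
\begin{equation}\label{chain}
\Lambda(f^{(s)})\leq\eta_s,\qquad|\langle f^{(s)}-f,T\rangle|\leq\eta_s\quad\text{for all }T\in\cT_s.
\end{equation}

Take $f^{(0)}:=f$. Given $f^{(s)}$ with $s<m$, Lemma \ref{boost} provides $h$ with $|\langle h-f^{(s)},T\rangle|\leq\eta_s$ for all $T\in\cT_s$. Taking $T=1$ gives $\E h\leq1+2\eta_s\leq2$, so $h$ is $s$-basic. Lemma \ref{delete} provides $f^{(s+1)}\in\cF_{s+1}$ such that $\E|h-f^{(s+1)}|$ and $\Lambda(f^{(s+1)})$ are at most $\eta_{s+1}/2$. Since $\cT_{s+1}\subset\cT_s$, this gives \eqref{chain} for $s+1$.

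For every $T\in\cT_m$ we now have
$$\langle g,T\rangle\leq\langle f,T\rangle+\eta+o(1)\leq\langle f^{(m)},T\rangle+3\eta_m.$$
The function $g$ is $m$-basic, so a last application of Lemma \ref{delete} produces $g'$.
\end{proof}

\section{Local decoding}\label{decode-sec}

Only Theorem \ref{entropy} is left. We begin by showing that all of $G$ can be reached from a small set by completing progressions a bounded number of times.

\begin{lemma}\label{kakeya}
Let $m\geq k$ be fixed. There are subsets $U_0=G,U_1,\dots,U_{m+1}$ of $G$, with $|U_{m+1}|\ll H^{(k-2)/m}$, such that the following holds. If $0\leq t\leq m$, $u\in U_t$ and $0\leq i<k$, then there is $r\in G$ with $u+(j-i)r\in U_{t+1}$ for all $j\in\{0,\dots,k-1\}\setminus\{i\}$.
\end{lemma}

\begin{proof}
Let $R:=\lceil H^{1/m}\rceil$. Working in the field $G$, let $\Omega$ consist of $1$ and the elements $1-j/j'$ with $0<|j|,|j'|<k$. Let $U_t$ be the set of sums $\sum_{l=0}^{m-1}a_lR^l$ in which at most $\max(m-t,k-2)$ of the digits $a_l$ are nonzero, and each digit has the form $a\omega_1\cdots\omega_t$ with $0\leq a<R$ and $\omega_1,\dots,\omega_t\in\Omega$. Then $U_0=G$ and $|U_{m+1}|\ll R^{k-2}$.

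Take such a representation of $u\in U_t$. If it has at most $k-2$ nonzero digits, let $r=0$. Otherwise choose distinct positions $l_j$ of nonzero digits, one for each $j\neq i$, and let
$$r:=-\sum_{j\neq i}\frac{a_{l_j}R^{l_j}}{j-i}.$$
Adding $(j-i)r$ to $u$ multiplies each digit by an element of $\Omega$, and makes the digit in position $l_j$ vanish.
\end{proof}

We may assume that $\eps'\leq1$. Set $m:=\lceil2k/\eps'\rceil$ and $\tau:=\eps'/(16m+44)$. For $a,a'\geq0$, write $a'\approx a$ if $|a'-a|\ll H^{-\tau}(1+a)$.

Let $T\in\cT_m$. We will produce a record of $o(K^{k-2}H^{\eps'})$ bits from which, given $g$ and $K$, one can compute $T$ to within $o(1)$. The functions computed from all such records form $\cN(g)$.

Unfolding \eqref{test}, \eqref{basic} and \eqref{model} expresses $T$ by a tree. The root is $T$, at depth $0$. A test at depth $t$ lies in $\cT_{m-t}$ and has $k-1$ \emph{inputs} in $\cF_{m-t}$. If $t<m$, each input is built from at most $B+k$ tests at depth $t+1$. The inputs of the tests at depth $m$ are arbitrary members of $\cF_0$, and we call them \emph{leaves}. Repeated occurrences of a function are treated as separate nodes. The tree has $B^{O(1)}$ nodes. Everything about it except the leaves can be specified in $B^{O(1)}$ bits.

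\subsection*{Step 1: making the leaves sparse}
Let $v:=K/\lceil H^{3\tau}\rceil$, and consider the dual function $D=\cD_i\vec f$ of a test at depth $m$. Round the values of one input $f_j$, independently and without bias, to neighbouring multiples of $v$. The rounded values stay in $[0,K]$, and the one at $y$ has variance at most $vf_j(y)$.

The resulting change in $D(x)$ is a sum of $H$ independent centred variables. Each is bounded by $vK^{k-2}/H\leq H^{-3\tau}$, and their total variance is at most $H^{-3\tau}D(x)$. By Bernstein's inequality, the change exceeds $H^{-\tau}(1+D(x))$ in magnitude with probability at most $2\exp(-H^\tau/3)$. Also, the rounded function has mean at most $8$ with probability at least $3/4$. So some rounding has mean at most $8$ and is accurate for all $x$.

Do this for each input in turn, and for every test at depth $m$. Each dual function $D$ at that depth becomes a function $D'$ with $D'\approx D$ everywhere. Each rounded leaf takes values in $v\Z$, and is supported on a set of density at most $8/v\ll H^{3\tau}/K$. We leave the other nodes of the tree unchanged.

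For each test in the tree and each $x\in G$, consider the function
$$F(r):=\prod_{j\neq i}f_j(x+(j-i)r)$$
formed from its inputs, using the rounded leaves at depth $m$. Let $\cG$ be the collection of these functions. Then $|\cG|\leq H^2$ and $0\leq F\leq K^{k-1}$. Moreover $\E F\approx D(x)$, where $D$ is the dual function of the test.

\subsection*{Step 2: smoothing along a progression}
Put
$$M:=\lceil H^{\tau^2}\rceil,\qquad d_0:=\Big\lceil\frac{\log K^{k-1}}{\log M}\Big\rceil,\qquad d_1:=\lceil3/\tau\rceil,\qquad d:=d_0+d_1.$$
Then $d=O(1)$ and $M^d\leq K^{k-1}M^{d_1+1}\leq K^{k-1}H^{4\tau}$. We claim that there is $\vec e\in G^d$ such that, for every $F\in\cG$, the function $F^*(r):=\E_{\vec a\in[M]^d}F(r+\vec a\cdot\vec e)$ satisfies
\begin{equation}\label{flat}
\E(F^*)^2\leq3H^\tau(1+\E F)^2.
\end{equation}

Choose $e_1,\dots,e_d$ independently and uniformly. Put $F_0:=F$ and $F_l(r):=\E_{a\in[M]}F_{l-1}(r+ae_l)$. The numbers $E_l:=\E F_l^2/(1+\E F)^2$ are nonincreasing, and $E_0\leq K^{k-1}$. We have
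$$\E F_l^2=\frac1M\E F_{l-1}^2+\frac1{M^2}\sum_{a\neq a'}\E_rF_{l-1}(r+ae_l)F_{l-1}(r+a'e_l).$$
The second term is nonnegative, and its average over $e_l$ is at most $(\E F)^2$. So, conditionally on $e_1,\dots,e_{l-1}$, the inequality
$$E_l\leq E_{l-1}/M+H^\tau$$
fails with probability at most $H^{-\tau}$. The probability that it fails for at least $d_1$ values of $l$ is therefore at most $2^dH^{-3}$. By the union bound, we can choose $\vec e$ so that for each $F\in\cG$ it holds at least $d_0$ times. Then $E_d\leq E_0M^{-d_0}+2H^\tau\leq3H^\tau$, which is \eqref{flat}.

\subsection*{Step 3: sampling}
Let $L_1:=\lceil H^{4\tau}\rceil$ and $L_2:=2\lceil4/\tau\rceil+1$. For $0\leq t\leq m$, $\mu\in[L_1]$ and $\lambda\in[L_2]$, choose $\rho_{t,\mu,\lambda}\in G$ independently and uniformly.

Given $F\in\cG$, $r\in G$ and $t$, consider the $L_2$ independent averages $\E_{\mu\in[L_1]}F^*(r+\rho_{t,\mu,\lambda})$. By \eqref{flat} and Chebyshev's inequality, each is within $H^{-\tau}(1+\E F)$ of $\E F$, except with probability $3H^{-\tau}$. Their median therefore has this property except with probability $2^{L_2}(3H^{-\tau})^{L_2/2}\ll H^{-4}$. Thus, with probability $1-o(1)$,
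\begin{equation}\label{est}
\operatorname*{median}_{\lambda\in[L_2]}\ \E_{\mu\in[L_1]}\,\E_{\vec a\in[M]^d}\,F(r+\rho_{t,\mu,\lambda}+\vec a\cdot\vec e)\approx\E F
\end{equation}
for all $F\in\cG$, $r\in G$ and $0\leq t\leq m$.

Define $Y_0:=\{0\}$ and
$$Y_{t+1}:=Y_t+\big\{j(\rho_{t,\mu,\lambda}+\vec a\cdot\vec e):0<|j|<k,\ \mu\in[L_1],\ \lambda\in[L_2],\ \vec a\in[M]^d\big\}.$$
Let $Z_t:=U_t+Y_t$, with $U_t$ as in Lemma \ref{kakeya}, so that $Z_0=G$. Because the same $\vec e$ is used at every depth, each element of $Z_{m+1}$ has the form
$$u+\vec a\cdot\vec e+\sum_{t=0}^mj_t\rho_{t,\mu_t,\lambda_t},$$
where $u\in U_{m+1}$, $0<|j_t|<k$, and $\vec a\in\Z^d$ has entries $O(M)$. The number of these expressions is
$$\ll H^{(k-2)/m}M^dL_1^{m+1}\ll K^{k-1}H^{(k-2)/m+(4m+8)\tau},$$
and each is uniformly distributed in $G$.

The rounded leaves have supports of density $O(H^{3\tau}/K)$. By Markov's inequality, with probability at least $1/2$ the total number of their nonzero values on $Z_{m+1}$ is at most
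\begin{equation}\label{seed}
B^{O(1)}K^{k-2}H^{(k-2)/m+(4m+11)\tau}\leq B^{O(1)}K^{k-2}H^{3\eps'/4}.
\end{equation}
Choose the $\rho_{t,\mu,\lambda}$ so that both this bound and \eqref{est} hold.

\subsection*{Step 4: the record and its decoding}
The record consists of the tree without its leaves, the vector $\vec e$, the points $\rho_{t,\mu,\lambda}$, and the positions and sizes of the nonzero values of the rounded leaves on $Z_{m+1}$. Each such value takes $O(\log H)$ bits. By \eqref{seed}, the record has $o(K^{k-2}H^{\eps'})$ bits in all.

We show, by downward induction on $t$, that the record determines the inputs of every test at depth $t$ on $Z_{t+1}$, up to a factor $1+O(\varrho_t)$, where
$$\varrho_t:=B^{2(m-t)}H^{-\tau}=o(1).$$
For $t=m$ this refers to the rounded leaves, which are known exactly on $Z_{m+1}$.

Assume the claim for $t$. Let $\chi(qD)$ be a test at depth $t$, with $D=\cD_i\vec f$, and let $x\in Z_t$. Write $x=u+y$ with $u\in U_t$ and $y\in Y_t$, and take $r$ from Lemma \ref{kakeya}, making these choices by some predetermined rule. The left-hand side of \eqref{est} involves the input $f_j$ only at the points
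$$\big(u+(j-i)r\big)+\big(y+(j-i)(\rho_{t,\mu,\lambda}+\vec a\cdot\vec e)\big)\in U_{t+1}+Y_{t+1}=Z_{t+1}.$$
Averages and medians of nonnegative numbers preserve bounds on relative error. So we can compute this left-hand side up to a factor $1+O(\varrho_t)$. This gives a number $\tilde D$ with
$$|\tilde D-D(x)|\ll\varrho_t(1+D(x)).$$

If $qD(x)\leq4$, then $|q\tilde D-qD(x)|\ll B\varrho_t$. If $qD(x)>4$, then $q\tilde D\geq2$, and $\chi$ equals $1$ at both points. As $\chi$ is $1$-Lipschitz, we have computed the test on $Z_t$ with additive error $O(B\varrho_t)$.

When $t\geq1$, substitute these values into \eqref{basic} and \eqref{model}. Since $g$ is known and $\log H\leq B$, this determines the inputs of the tests at depth $t-1$ on $Z_t$, up to a factor $1+O(B^2\varrho_t)=1+O(\varrho_{t-1})$. That closes the induction.

When $t=0$, we have computed $T$ on $Z_0=G$ with error $O(B^{2m+1}H^{-\tau})=o(1)$. This proves Theorem \ref{entropy}, and with it Theorems \ref{witness}, \ref{container} and \ref{main}.

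\end{document}
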